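\documentclass[preprint,11pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.2in,top=1.2in,right=1.2in,bottom=1.2in,nohead]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DG}[1]{\ensuremath{#1\textup{-\textsf{DG}}(S)}}
\newcommand{\GG}[1]{\ensuremath{#1\textup{-\textsf{GG}}(S)}}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{16-Delaunay graphs are Hamiltonian in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \emph{$k$-Delaunay graph} of a finite set $S\subset\RR^d$, two points are adjacent when they lie on the boundary of a closed ball with at most $k$ further points of $S$. How large must $k$ be for this graph to be Hamiltonian, whatever the set $S$? We prove that $k=16$ suffices in all dimensions. Earlier results of this kind concern the plane and rely on bottleneck Hamiltonian cycles, and we show that in $\RR^d$ such cycles can require $k$ to be exponential in $d$. We also prove that every $k$-Delaunay graph on at least $k+2$ points has $\lfloor k/64\rfloor$ edge-disjoint Hamiltonian cycles, which is optimal up to the constant. The cycles can be found in polynomial time.
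\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Throughout, $S$ is a set of $n\geq 3$ points in $\RR^d$, not necessarily in general position. Proximity graphs join two points of $S$ when some region determined by them contains few other points. In the \emph{$k$-Delaunay graph} $\DG{k}$, the points $p,q\in S$ are adjacent if some closed ball has $p$ and $q$ on its boundary and contains at most $k$ points of $S\setminus\{p,q\}$. If only the ball with diameter $pq$ is allowed, we get the \emph{$k$-Gabriel graph} $\GG{k}$, a subgraph of $\DG{k}$. For $k=0$ these are the usual Delaunay and Gabriel graphs.

Dillencourt~\cite{Dil87} found a planar point set whose Delaunay triangulation has no Hamiltonian cycle. Since $\DG{k}$ grows with $k$ and is eventually complete, one is led to ask for the least $k$ that guarantees a Hamiltonian cycle. In the plane, Abellanas \textit{et al.}~\cite{Abe} conjectured that the answer is~1. The upper bound 19 follows from work of Chang \textit{et al.}~\cite{Chang}. It was lowered to 15 in~\cite{Abe}, and to 10 by Kaiser, Saumell and Van Cleemput~\cite{KSV}. These bounds hold for Gabriel graphs as well, and Bose \textit{et al.}~\cite{Bose} obtained similar ones with the disk replaced by other planar convex shapes.

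All these proofs take a Hamiltonian cycle of the complete graph whose sorted sequence of edge lengths is lexicographically smallest, and bound the order of its edges by a packing argument. Such a cycle is a \emph{bottleneck Hamiltonian cycle}, that is, its longest edge is as short as possible. In the plane, this method cannot give a bound below 8 for Gabriel graphs~\cite{BMS}. In $\RR^d$, the argument of~\cite{KSV} packs unit balls into a ball of radius 4, and gives the bound $4^d$. We know of no published bound that is subexponential in $d$. Our main result is that the dimension plays no role.

\begin{theorem}\label{thm:main}
For every $d$ and every set $S$ of at least three points in $\RR^d$, the graph $\DG{16}$ is Hamiltonian.
\end{theorem}

Bottleneck cycles cannot prove this, because their edges can be forced to have Delaunay order exponential in $d$ (Proposition~\ref{prop:bottleneck}). Nor can one go through Gabriel graphs, which need order at least $d$ (Proposition~\ref{prop:gabriel}). For $d=2$ the bound of~\cite{KSV} remains better than ours, and we do not settle the conjecture of Abellanas \textit{et al.}

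The proof also shows how the Hamiltonicity of $\DG{k}$ strengthens as $k$ grows. As far as we know, the next theorem is new even in the plane.

\begin{theorem}\label{thm:robust}
Let $S$ be a set of at least $k+2$ points in $\RR^d$. If $k\geq 32(j+1)$, then $\DG{k}$ remains Hamiltonian after the deletion of any set of edges containing at most $j$ edges at each vertex. In particular, $\DG{k}$ has $\lfloor k/64\rfloor$ pairwise edge-disjoint Hamiltonian cycles.
\end{theorem}

Both statements are best possible up to the constants: when $S$ is collinear, its two extreme points have degree $k+1$ in $\DG{k}$.

We use two properties of $\DG{k}$. It has many large cliques, and many vertices must be removed to split it into many pieces. The second property is a form of \emph{toughness}, which Dillencourt~\cite{Dil90} established for planar Delaunay triangulations. Chv\'atal~\cite{Chv} conjectured that sufficiently tough graphs are Hamiltonian; see~\cite{KK,chordal} for the case of chordal graphs, where cliques also play a central part. We combine the two properties in a single statement about random balls, whose proof works in any dimension. We then pack disjoint cliques into the graph, connect them by three spanning trees, attach the leftover points, and follow an Euler tour.

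Theorems~\ref{thm:main} and~\ref{thm:robust} are proved in Sections~\ref{sec:main} and~\ref{sec:robust}. Section~\ref{sec:remarks} explains how to find the cycles in polynomial time and contains the two lower bounds.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We start with the geometric part of the proof. The first lemma is a standard shrinking argument.

\begin{lemma}\label{l:clique}
If a closed ball contains at most $k+2$ points of $S$, then they form a clique of $\DG{k}$. If $n\geq k+2$, then every point of $S$ lies in a clique of size $k+2$.
\end{lemma}

\begin{proof}
Let $p,q$ be points of $S$ in the ball. Shrink the ball about its center until one of them, say $p$, is on the boundary. Then shrink it by homotheties centered at $p$ until $q$ is on the boundary too. The resulting ball lies in the original one, so $pq$ is an edge. For the second statement, given $p\in S$, choose a point $z$ very close to $p$ whose distances to the points of $S$ are distinct, and take the $k+2$ points nearest to $z$.
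\end{proof}

Let $\xi$ be a uniformly random unit vector in $\RR^d$. We call $\ip{\xi}{v}$ the \emph{height} of a point $v$. For $v\neq p$, put
\[
  h_p(v)=\frac{\ip{\xi}{v-p}}{\norm{v-p}^2}.
\]
The closed ball with center $p+r\xi$ and radius $r$ has $p$ as its lowest point, and it contains $v$ if and only if $h_p(v)\geq 1/(2r)$. So, as $r$ grows, this ball absorbs exactly the points higher than $p$, in decreasing order of $h_p$. With probability one there are no ties among the finitely many heights that we consider, or among the values of any $h_p$, and we ignore ties from now on.

\begin{lemma}\label{l:load}
Let $R\subset\RR^d$ be finite, let $u\notin R$, and let $j\geq 0$ be an integer. The expected number of points $p\in R$ such that at most $j$ points $q\in R\setminus\{p\}$ satisfy $h_p(q)>h_p(u)$ is at most $j+1$.
\end{lemma}

\begin{proof}
Translate so that $u$ is the origin, and write $v^*=v/\norm v^2$. For $p\in R$, let $\sigma_p$ be the reflection $v\mapsto v-2\ip vp p/\norm p^2$. For $q\in R\setminus\{p\}$, we have
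\begin{equation}\label{eq:inversion}
  \frac{q-p}{\norm{q-p}^2}+\frac{p}{\norm p^2}
  =\frac{\norm p^2q+\bigl(\norm q^2-2\ip pq\bigr)p}{\norm p^2\,\norm{q-p}^2}
  =\frac{\norm q^2}{\norm{q-p}^2}\,\sigma_p(q^*-p^*).
\end{equation}
The inner product of the left-hand side with $\xi$ is $h_p(q)-h_p(u)$. Hence $h_p(q)>h_p(u)$ if and only if $\ip{\sigma_p\xi}{q^*}>\ip{\sigma_p\xi}{p^*}$. The vector $\sigma_p\xi$ has the same distribution as $\xi$. Therefore, the probability that $p$ is counted equals the probability that $p^*$ is among the $j+1$ highest points of $\{q^*:q\in R\}$. These probabilities add up to $\min\{j+1,|R|\}$.
\end{proof}

For $d=2$ and $j=0$, this is a version of the fact that the exterior dihedral angles around a vertex of an ideal hyperbolic polyhedron add up to $2\pi$ (see Rivin~\cite{Riv}).

We say that sets $R_1,\dots,R_a$ of vertices of a graph are \emph{separated} if they are nonempty and pairwise disjoint, and no edge joins two different sets. The next lemma says that separated sets are kept apart by many cliques, which on average overlap little. For Theorem~\ref{thm:main} we only need the case $j=0$.

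\begin{lemma}\label{l:balls}
Let $G$ be obtained from $\DG{k}$ by deleting at most $j$ edges at each vertex. Let $R_1,\dots,R_a$ be separated in $G$, and let $R$ be their union. There is a random family of at least $a-j-1$ pairs $(p_i,Q_i)$, with $p_i\in R$ and $Q_i\subseteq S\setminus\{p_i\}$, such that:
\begin{itemize}
\item[\textup{(i)}] $|Q_i|=k+1$, the set $Q_i\cup\{p_i\}$ is a clique of $\DG{k}$, and $|Q_i\cap R|\leq j$;
\item[\textup{(ii)}] for each $u\in S\setminus R$, the expected number of indices $i$ with $u\in Q_i$ is at most $j+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_i$ be the highest point of $R_i$. Grow a ball with lowest point $p_i$, and let $Q_i$ consist of the first $k+1$ points of $S\setminus\{p_i\}$ that it absorbs. If at most $k$ points of $S$ are higher than $p_i$, let $Q_i$ consist of all of them, and call $i$ \emph{exceptional}.

In both cases $Q_i\cup\{p_i\}$ is a clique of $\DG{k}$, by Lemma~\ref{l:clique}. The points of $Q_i$ are higher than $p_i$, so they are not in $R_i$. As the sets are separated, each point of $Q_i\cap R$ is joined to $p_i$ by a deleted edge. Thus $|Q_i\cap R|\leq j$. In particular, if $i$ is exceptional, then $p_i$ is among the $j+1$ highest points of $R$. After discarding the exceptional indices, we are left with at least $a-j-1$ pairs, and they satisfy~(i).

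If $u\in Q_i\setminus R$, then every $q\in R\setminus\{p_i\}$ with $h_{p_i}(q)>h_{p_i}(u)$ lies in $Q_i$, so there are at most $j$ such points. Since the points $p_i$ are distinct, (ii) follows from Lemma~\ref{l:load}.
\end{proof}

We turn to the combinatorial part. Let $G$ be any graph, and fix a nonempty family of pairwise disjoint cliques of $G$, each with at least 6 and at most 14 vertices. We call these cliques \emph{blocks}. Let $P$ be their union, and let $L$ be the set of remaining vertices. Give each vertex $u$ of a block $K$ the weight
\[
  w(u)=1-\frac{6}{|K|},
\]
so that $0\leq w(u)\leq 4/7$. The vertices of $L$ have weight 0, and the weight of a set is the sum of the weights of its elements. Writing $N(I)$ for the set of vertices with a neighbor in $I$, we consider two conditions:
\begin{align}
  w(U)&\geq \tfrac{33}{7}(a-1)
    &&\text{if $U\subseteq P$ and $P\setminus U$ is a union of $a\geq 2$ separated sets;}\label{eq:A}\\
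  |N(I)\cap P|&\geq 8|I|-3
    &&\text{if $I\subseteq L$ is independent.}\label{eq:B}
\end{align}
We will show that together they make $G$ Hamiltonian.

A \emph{link} is an edge of $G$ between two different blocks. We regard a set of links also as a multigraph whose vertices are the blocks. The word \emph{matching} always refers to $G$: the links of a matching have distinct endpoints, although many of them may meet the same block. A multigraph is \emph{sparse} if every nonempty set $W$ of its vertices spans at most $3(|W|-1)$ edges. It is \emph{tight} if it is sparse and equality holds for the whole vertex set. By a theorem of Nash-Williams~\cite{NW}, a multigraph is sparse if and only if its edges can be partitioned into three forests. Hence it is tight if and only if they can be partitioned into three spanning trees.

The exchange argument in the next proof goes back to Win~\cite{Win} and to F\"urer and Raghavachari~\cite{FR}. Ellingham and Zha~\cite{EZ} used it to connect the components of a subgraph by a matching, and Hasanvand~\cite{Has} developed it for several spanning trees. We need a weighted count, so we give the whole argument.

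\begin{lemma}\label{l:trees}
If~\eqref{eq:A} holds, then some matching of links is the union of three edge-disjoint spanning trees on the blocks.
\end{lemma}

\begin{proof}
Let $F$ be a largest sparse matching of links. For a set $W$ of blocks, let $F[W]$ be the set of links of $F$ with both ends in blocks of $W$. A vertex in a block of $W$ is \emph{open for $W$} if it is not an endpoint of a link of $F\setminus F[W]$. Call $W$ \emph{flexible} if $F[W]$ is tight on $W$ and, for each vertex $v$ open for $W$, there is a matching $F_v$ of links that is tight on $W$, uses only vertices open for $W$, and does not use $v$.

Every single block is flexible. Let $\mathcal P$ be a partition of the blocks into the smallest possible number $s$ of flexible sets, which we call \emph{parts}. It suffices to prove that $s=1$. Let $X$ be the set of links of $F$ between different parts, and let $U$ be the set of their endpoints. Then $P\setminus U$ consists of the vertices that are open for their own part.

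We regard $X$ as a multigraph on $\mathcal P$. It is sparse, because a nonempty set $\mathcal Q\subseteq\mathcal P$ with union $W$ spans
\[
  |F[W]|-3(|W|-|\mathcal Q|)\leq 3(|\mathcal Q|-1)
\]
links of $X$. Conversely, take a sparse multigraph of links on $\mathcal Q$, and add a tight multigraph on each part in $\mathcal Q$. The result is sparse on $W$: combine the $i$th forest on $\mathcal Q$ with the $i$th spanning tree of every part, for $i=1,2,3$. If the multigraph on $\mathcal Q$ is tight, then so is the result.

We claim that no edge of $G$ joins two vertices of $P\setminus U$ in different parts. Suppose that $pq$ is such an edge, between parts $W_1$ and $W_2$. Let $F^*$ be obtained from $F$ by replacing $F[W_1]$ with $F_p$ and $F[W_2]$ with $F_q$. Then $F^*+pq$ is a matching larger than $F$, so it is not sparse. By the previous paragraph, $X+pq$ is not sparse on $\mathcal P$.

Let $\mathcal Q\subseteq\mathcal P$ be an inclusion-minimal nonempty set spanning more than $3(|\mathcal Q|-1)$ links of $X+pq$, and let $Y$ be the set of links of $X$ that it spans. Since $X$ is sparse, $\mathcal Q$ contains $W_1$ and $W_2$, and $Y$ is tight on $\mathcal Q$. By the minimality of $\mathcal Q$, the multigraph $Y+pq-f$ is also tight on $\mathcal Q$, for every $f\in Y$. Let $W$ be the union of the parts in $\mathcal Q$. Then $F[W]$ is tight. Consider a vertex $v$ open for $W$. If $v\notin U$, then $v$ is open for its part $W'$, and in $F[W]$ we replace $F[W']$ with the matching $F_v$ provided by $W'$. If $v\in U$, then $v$ is an endpoint of some $f\in Y$, and we take $F^*[W]+pq-f$. In both cases we get a matching that is tight on $W$, uses only vertices open for $W$, and avoids $v$. So $W$ is flexible, which contradicts the choice of $\mathcal P$ and proves the claim.

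Assume now that $s\geq 2$. Call a part \emph{active} if it contains a vertex outside $U$, and let $a$ be the number of active parts. By the claim, $P\setminus U$ is a union of $a$ separated sets. We will show that
\begin{equation}\label{eq:count}
  w(U)<\tfrac{33}{7}(a-1).
\end{equation}
This contradicts~\eqref{eq:A} if $a\geq 2$, and it contradicts $w(U)\geq 0$ if $a\leq 1$.

Let $\deg W$ be the degree of a part $W$ in $X$, which is also its number of vertices in $U$. An active part contributes at most $\frac47\deg W$ to $w(U)$. An inactive part has $F[W]=\emptyset$, so it is a single block with $\deg W$ vertices, and it contributes exactly $\deg W-6$. Hence
\begin{equation}\label{eq:weight}
  w(U)\leq 2|X|-6(s-a)-\frac37\sum_{W\text{ active}}\deg W.
\end{equation}
Let $b$ be the number of parts of degree at most 2, and let $D\leq 2b$ be the sum of their degrees. These parts are active. If $b=s$, then $a=s\geq 2$ and $w(U)\leq\frac87a$, which gives~\eqref{eq:count}. Otherwise, sparsity applied to the other $s-b$ parts gives $|X|\leq 3(s-b-1)+D$. The sum in~\eqref{eq:weight} is at least $3(a-b)+D$, and therefore
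\[
  w(U)\leq 6(a-b-1)-\tfrac97(a-b)+\tfrac{11}{7}D
  \leq\tfrac{33}{7}(a-b)+\tfrac{22}{7}b-6
  <\tfrac{33}{7}(a-1).
\]
This proves~\eqref{eq:count}, and so $s=1$.
\end{proof}

Two of the three trees will leave room to attach the vertices of $L$ while keeping the blocks connected. The third will correct the parity of the degrees, a device due to Jaeger~\cite{Jae} and used for line graphs by Zhan~\cite{Zhan}. We need Rado's theorem~\cite{Rado}: a finite family $(A_e)$ of subsets of a matroid has distinct representatives forming an independent set if and only if $\bigcup_{e\in E}A_e$ has rank at least $|E|$ for every set $E$ of indices.

\begin{lemma}\label{l:criterion}
If~\eqref{eq:A} and~\eqref{eq:B} hold, then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $F=T_0\cup T_1\cup T_2$ be the matching from Lemma~\ref{l:trees}, split into three spanning trees. Partition $L$ into the smallest possible number of paths of $G$. Each path has two \emph{ends}; a path with one vertex has two ends located at that vertex. By minimality, ends of different paths are not adjacent.

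We first attach the ends to $P$. Partition $P$ into \emph{cells}: the two endpoints of each link of $F$ form a cell, which we identify with the link, and every other vertex of $P$ is a cell by itself. Call a set $Y$ of cells independent if $(T_1\cup T_2)\setminus Y$ is connected on the blocks. This defines a matroid, namely the direct sum of the cographic matroid of $T_1\cup T_2$ and a free matroid. Every set $Y$ of cells is the union of the independent sets $Y\setminus T_1$ and $Y\setminus T_2$, so its rank is at least $|Y|/2$.

For each end $e$, let $A_e$ be the set of cells containing a neighbor of $e$. Let $E$ be a nonempty set of ends, and suppose that they belong to $a$ different paths, so that $|E|\leq 2a$. Choosing one member of $E$ on each of these paths gives $a$ pairwise nonadjacent vertices. By~\eqref{eq:B}, they have at least $8a-3$ neighbors in $P$, and these lie in at least $4a-1$ cells. Thus $\bigcup_{e\in E}A_e$ has rank at least $\lceil(4a-1)/2\rceil=2a$. By Rado's theorem, we can choose a neighbor $v_e\in P$ of each end $e$, and a spanning tree $T\subseteq T_1\cup T_2$, so that the vertices $v_e$ lie in distinct cells and none of them is an endpoint of a link of $T$.

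Extend each path at both ends $e$ by the vertex $v_e$. We call the extended paths and the links of $T$ \emph{connectors}. They are vertex-disjoint paths of $G$, they cover $L$, and each has two distinct endpoints in $P$. Let $H$ be the multigraph on the blocks that has one edge, possibly a loop, for each connector, joining the blocks of its endpoints. It is connected because it contains $T$.

Next we make all degrees even. The number of blocks of odd degree in $H$ is even, so the spanning tree $T_0$ has a subset $Z$ in which exactly these blocks have odd degree. (Pair the blocks up, and take the symmetric difference of the paths of $T_0$ joining the pairs.) Consider a link $uu'\in Z$. Its endpoints are not on links of $T$, and at most one of them is of the form $v_e$. If neither is, we add $uu'$ as a new connector. If $u=v_e$, we prolong the connector ending at $u$ by the edge $uu'$. Either operation changes the parity of the degree at the blocks of $u$ and $u'$, and nowhere else. When all links of $Z$ have been treated, the connectors are still vertex-disjoint paths, and those in $T$ are unchanged. So $H$ is now connected and has only even degrees.

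If there are no connectors, then $G$ consists of a single block and is Hamiltonian. Otherwise, traverse the connectors in the order and direction given by an Euler tour of $H$. The last vertex of each connector and the first vertex of the next one are distinct and lie in the same block, so they are adjacent. This gives a cycle of $G$ that contains all connectors and makes at least one such step inside every block. In each block, we replace one of these steps by a path through all vertices of the block that lie on no connector. The resulting cycle is Hamiltonian.
\end{proof}

It remains to choose the blocks in $G=\DG{16}$. If $n\leq 18$, then $G$ is complete by Lemma~\ref{l:clique}, so assume that $n>18$. We proceed greedily. Among the points not yet used, we take as the next block a largest clique of size at most 14, and we stop when these points contain no clique of size 6. By Lemma~\ref{l:clique}, at least one block is chosen.

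Let $Q$ be any clique of $G$. It has at most five points in $L$. List its points as $u_1,u_2,\dots$, starting with those in $L$ and continuing through the blocks from the last chosen to the first. For $i\geq 6$ the point $u_i$ belongs to a block, and all of $u_1,\dots,u_i$ were unused when that block was chosen. So the block has at least $\min\{i,14\}$ points. Consequently, every clique $Q$ of size 17 satisfies
\begin{equation}\label{eq:greedy}
  w(Q)\geq\sum_{i=7}^{14}\Bigl(1-\frac6i\Bigr)+3\cdot\frac47>3+\frac{12}{7}=\frac{33}{7},
\end{equation}
where we used that the sum equals $3.19\ldots$

To verify~\eqref{eq:A}, apply Lemma~\ref{l:balls} with $j=0$ to the $a$ separated sets whose union is $P\setminus U$. We obtain at least $a-1$ cliques $Q_i$ of size 17, all contained in $U\cup L$. By~\eqref{eq:greedy}, the sum of their weights is always at least $\frac{33}{7}(a-1)$. By part~(ii) of the lemma, the expected value of this sum is at most $w(U)$.

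To verify~\eqref{eq:B}, let $I\subseteq L$ be an independent set of size $a\geq 1$. Every clique of size 18 has at least 13 points in $P$. If $a=1$, then Lemma~\ref{l:clique} gives $|N(I)\cap P|\geq 13$. If $a\geq 2$, apply Lemma~\ref{l:balls} with $j=0$ to the one-element subsets of $I$. Each $Q_i$ contains at least 13 points of $N(I)\cap P$, so part~(ii) gives
\[
  |N(I)\cap P|\geq 13(a-1)\geq 8a-3.
\]
Theorem~\ref{thm:main} now follows from Lemma~\ref{l:criterion}.

\section{Proof of Theorem~\ref{thm:robust}}
\label{sec:robust}

Put $J=j+1$, so that $k\geq 32J$, and let $G$ be obtained from $\DG{k}$ by deleting at most $j$ edges at each vertex. This time the blocks are a maximal family of disjoint cliques of $G$ of size exactly 14, and all points of $P$ have weight $4/7$.

A clique of $\DG{k}$ has at most $13J$ points in $L$. Otherwise, by repeatedly picking one of these points and discarding those joined to it by a deleted edge, we would find a clique of $G$ of size 14 in $L$. Therefore
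\begin{equation}\label{eq:many}
  |Q\cap P|\geq 19J\qquad\text{for every clique $Q$ of $\DG{k}$ of size $k+2$.}
\end{equation}
In particular, there is at least one block. We check the two conditions of Lemma~\ref{l:criterion}.

Let $U\subseteq P$, and let $R=P\setminus U$ be the union of $a\geq 2$ sets that are separated in $G$. Each clique $Q_i\cup\{p_i\}$ from Lemma~\ref{l:balls} has at most $J$ points in $R$, and so by~\eqref{eq:many} it has at least $17J$ points in $U$. Part~(ii) of the lemma gives $J|U|\geq 17J(a-J)$, that is,
\begin{equation}\label{eq:large}
  |U|\geq 17(a-J).
\end{equation}

For small $a$ we need a second estimate. Let $p,q$ be a closest pair of points belonging to different separated sets. Any other point of the closed ball with diameter $pq$ is at distance less than $\norm{p-q}$ from both $p$ and $q$, so it is not in $R$. Choose $z$ near the midpoint of $pq$ so that its distances to the points of $S$ are distinct, and $p,q$ are the two points of $R$ nearest to $z$. The $k+2$ points of $S$ nearest to $z$ form a clique $Q$ of $\DG{k}$. If $|Q\cap R|\geq 2$, then $Q$ contains $p$ and $q$, and every point of $Q\cap R$ is joined to one of them by a deleted edge. In any case $|Q\cap R|\leq 2J$, and~\eqref{eq:many} gives $|U|\geq 17J$. Adding this to~\eqref{eq:large}, we get $|U|\geq 17a/2$. Hence $w(U)\geq\frac{34}{7}a$, which implies~\eqref{eq:A}.

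Now let $I\subseteq L$ be a set of size $a\geq 1$ that is independent in $G$, and let $N=N(I)\cap P$, with neighbors taken in $G$. By~\eqref{eq:many}, a clique of $\DG{k}$ of size $k+2$ that contains a point of $I$ has at least $19J-j\geq 17J$ points in $N$. Lemma~\ref{l:clique} then gives $|N|\geq 17J$, and Lemma~\ref{l:balls} gives $|N|\geq 17(a-J)$ as before. So $|N|\geq 17a/2$, which implies~\eqref{eq:B}. Thus $G$ is Hamiltonian.

Finally, we remove Hamiltonian cycles from $\DG{k}$ one at a time. After $i-1$ of them have been removed, each vertex has lost $2i-2$ edges. So another one exists if $k\geq 32(2i-1)$, and in particular if $i\leq k/64$. This completes the proof of Theorem~\ref{thm:robust}.

\section{Concluding remarks}
\label{sec:remarks}

We first comment on finding the cycles, and then give the two lower bounds announced in the introduction.

Bottleneck Hamiltonian cycles are NP-hard to compute already in the plane, since Hamiltonicity of grid graphs is NP-complete~\cite{IPS}. Our cycles can be found in time polynomial in $n$ from the graph alone, without the coordinates of the points. The blocks are found by inspecting sets of at most 14 vertices. For Lemma~\ref{l:trees}, we start with $F=\emptyset$ and the partition into single blocks, and we store the matchings $F_v$. As long as there are at least two parts, the counting argument shows that some edge joins vertices of $P\setminus U$ in different parts. This edge lets us either merge parts, or enlarge $F$ and restart from single blocks, so there are $O(n^2)$ steps. In Lemma~\ref{l:criterion} we only used that ends of different paths are not adjacent, which can be achieved by joining paths for as long as possible. Testing sparsity, finding $\mathcal Q$, and choosing the vertices $v_e$ are instances of matroid partition and matroid intersection, both solvable in polynomial time (see~\cite{Sch}).

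The next proposition shows that no analysis of bottleneck cycles can give a bound that is subexponential in the dimension, even if all balls through the endpoints of an edge are taken into account.

\begin{proposition}\label{prop:bottleneck}
For every $k\geq 2$ there is a set $S\subset\RR^d$, with $d=O(\log k)$, such that $\DG{k}$ contains no bottleneck Hamiltonian cycle of $S$.
\end{proposition}

\begin{proof}
Let $m=2k+3$ and $\delta=1/100$, and let $e$ be a unit vector. By the standard greedy packing of spherical caps, in some dimension $d=O(\log m)$ there are unit vectors $v_1,\dots,v_m$ orthogonal to $e$ whose pairwise inner products are at most $1/10$. Put $s_i=\frac45v_i+\frac35e$. Let $C_i$ consist of $k+1$ points of the form $\frac45v_i+(\tau-\frac35)e$ with $\delta\leq\tau\leq 2\delta$. Let $Z$ consist of $2m$ points of the form $\tau e$ with $0\leq\tau\leq\delta/4$. The set $S$ is the union of $Z$ and the $2m$ \emph{groups} $\{s_i\}$ and $C_i$.

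A cycle that alternates between points of $Z$ and whole groups has no edge longer than $1+\delta$, while points in different groups are more than $1.07$ apart. So in a bottleneck Hamiltonian cycle both neighbors of every $s_i$ belong to $Z$, and at least $m$ different points of $Z$ occur as such neighbors. Hence the cycle has an edge $s_iz$ such that $Z$ has at least $k+1$ points on each side of $z$.

Suppose that a closed ball $B$, with center $c$, has $s_i$ and $z$ on its boundary and contains at most $k$ other points. Then $B$ contains neither extreme point of $Z$. The projection of $c$ on the line $\RR e$ is the midpoint of $B\cap\RR e$, so $0\leq\ip ce\leq\delta/4$. The ball also contains the mirror image of $s_i$ in the hyperplane through $c$ orthogonal to $e$, which is $\frac45v_i+(2\ip ce-\frac35)e$. The segment from this point to $s_i$ contains all $k+1$ points of $C_i$, a contradiction. Thus $s_iz$ is not an edge of $\DG{k}$.
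\end{proof}

The freedom to choose the ball is also essential, since Theorem~\ref{thm:main} has no counterpart for Gabriel graphs. The planar case of the following bound is due to Kaiser \textit{et al.}~\cite{KSV}.

\begin{proposition}\label{prop:gabriel}
For every $d\geq 2$ there is a set $S\subset\RR^d$ such that $\GG{(d-1)}$ is not Hamiltonian.
\end{proposition}

\begin{proof}
Take the $d+1$ vertices of a regular simplex centered at the origin. Any two of them have negative inner product, so the origin is interior to their diametral ball. Add $d$ points so close to the origin that they lie in all these balls. Deleting these $d$ points from $\GG{(d-1)}$ leaves $d+1$ isolated vertices, which is impossible in a Hamiltonian graph.
\end{proof}

By~\cite{Dil87} and Theorem~\ref{thm:main}, the least $k$ for which $k$-Delaunay graphs are Hamiltonian in all dimensions lies between 1 and 16. We do not know whether it exceeds the corresponding value for the plane. In particular, the conjecture of Abellanas \textit{et al.} may hold in every dimension.

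\end{document}
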